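\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\F}{\mathcal F}
\newcommand{\II}{\mathbb I}
\newcommand{\TT}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\s}{\mathrm s}
\newcommand{\red}{\mathrm r}
\newcommand{\HH}{\mathrm H}
\newcommand{\lar}{\longrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\adeg}{adeg}
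\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Reduction numbers in non-Cohen--Macaulay rings]
{Sally modules and reduction numbers in non-Cohen--Macaulay rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 13A30; Secondary 13D40, 13H10, 13H15.}

\begin{abstract}
Ghezzi, Goto, Hong and Vasconcelos asked whether the reduction number of a
primary ideal is at most the multiplicity of its Sally module, plus one, plus
a Cohen--Macaulay deficiency of the ring. We answer this affirmatively in three
forms: (i) In a generalized Cohen--Macaulay ring of any dimension, the
Buchsbaum invariant serves as the deficiency. (ii) In an arbitrary local ring,
an explicit constant depending only on the ring and the reduction does.
(iii) In dimension two and positive depth, the negative of the first Hilbert
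coefficient of the reduction does. The first two results are for rings
containing a field of zero or large characteristic; the third has no such
restriction. The main tool is a presentation of generalized Cohen--Macaulay
modules by polynomials of degree at most one that is compatible with all their
endomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq 2$ with infinite
residue field $k$, let $I$ be an $\m$-primary ideal, and let
$Q=(x_1,\ldots,x_d)$ be a minimal reduction of $I$. The reduction number
$\red_Q(I)$ is the least $n$ with $I^{n+1}=QI^n$. It records the last degree in
which the Rees algebra of $I$ needs a generator over that of $Q$. One would
like to control it by asymptotic data, such as the coefficients in
\[
\lambda(R/I^{n+1})=\e_0(I)\binom{n+d}{d}-\e_1(I)\binom{n+d-1}{d-1}+O(n^{d-2}).
\]
The model for such an estimate is due to Rossi.

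\begin{Theorem}[{\cite[Corollary 1.5]{Rossi}}]\label{Rossi}
If $R$ is Cohen--Macaulay and $d=2$, then
\[ \red_Q(I)\leq \e_1(I)-\e_0(I)+\lambda(R/I)+1. \]
\end{Theorem}

The right hand side is called the Rossi index of $I$. In a Cohen--Macaulay
ring it equals $\s_Q(I)+1$, where $\s_Q(I)$ is the multiplicity of the Sally
module
\[ S_Q(I)=\bigoplus_{n\geq 1}I^{n+1}/Q^nI \]
(\cite[Corollary 3.3]{V94}). For Cohen--Macaulay rings of higher dimension, the
literature contains the same bound when $\depth\gr_I(R)\geq d-2$
(\cite[Theorem 4.3]{RV}) or $\s_Q(I)=1$ (\cite{GNO}). Further cases, and
versions with error terms, are in \cite{MS} and \cite{SY}.

\medskip

If $R$ is not Cohen--Macaulay, no function of $\s_Q(I)$ alone bounds
$\red_Q(I)$; see Example~\ref{sharp}. Ghezzi, Goto, Hong and Vasconcelos
(\cite[Section 4]{GGHV}) proposed to look for an inequality
\begin{equation}\label{question}
\red_Q(I)\leq \s_Q(I)+1+(\text{a Cohen--Macaulay deficiency of }R),
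\end{equation}
with the Buchsbaum invariant as the candidate for the last term when $R$ is
Buchsbaum. For two-dimensional Buchsbaum rings of positive depth they obtained
\[ \red_Q(I)\leq (1-\e_1(Q))^2\,\s_Q(I)-2\e_1(Q)+1, \]
and $\red_Q(I)\leq \s_Q(I)+1$ if $I$ is an ideal of the $S_2$-fication of $R$
(\cite[Theorem 4.3]{GGHV}). For the same rings, Mandal and Saloni proved
\[ \red_Q(I)\leq \e_1(I)-\e_1(Q)-\e_0(I)+\lambda(R/I)+t+1 \]
whenever $\depth\gr_{I^t}(R)>0$ (\cite[Theorem 1.3]{MS}). Thus even in
dimension two, the known bounds either multiply $\s_Q(I)$ by a factor depending
on the ring or carry an additional parameter $t$.

\medskip

We prove \eqref{question} in every dimension, for every minimal reduction, and
with no hypothesis on $\gr_I(R)$. Recall that $R$ is generalized
Cohen--Macaulay if $h_i=\lambda(\HH^i_\m(R))$ is finite for $i<d$. Its
Buchsbaum invariant and its homological torsion (see \cite{GGHOPV}) are then
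\[
\II(R)=\sum_{i=0}^{d-1}\binom{d-1}{i}h_i,\qquad
\TT(R)=\sum_{i=1}^{d-1}\binom{d-2}{i-1}h_i .
\]
In characteristic zero, our main result (Theorem~\ref{main}) reads as follows.

\medskip
\noindent{\bf Theorem.} {\it Let $R$ be a generalized Cohen--Macaulay local
ring containing $\mathbb Q$. Then
\begin{enumerate}
\item[{\rm (1)}] $\red_Q(I)\leq \s_Q(I)+\II(R)+1$.
\item[{\rm (2)}] If $\depth R>0$, then
$\red_Q(I)\leq \e_1(I)-\e_0(I)+\lambda(R/I)+\TT(R)+1$.
\end{enumerate}}
\medskip

\noindent
For Buchsbaum rings, (2) is the Rossi index with $\e_1(I)$ replaced by
$\e_1(I)-\e_1(Q)$. Equality in (2) occurs in every dimension with $\TT(R)$
arbitrarily large. Equality in (1) occurs in dimension two for every pair of
values of $\s_Q(I)$ and $\II(R)$.

\medskip

Section 2 contains the mechanism behind these bounds. Multiplication by
$a\in I$ does not act on $S_Q(I)$. Truncating power series converts it into an
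endomorphism of a torsion-free module that maps onto $S_Q(I)$, and the
Cayley--Hamilton theorem applies there. For a Cohen--Macaulay ring this gives
Rossi's inequality at once (Remark~\ref{CM}). The substance of the paper is the
passage to other rings, where truncation does not respect the relations of $R$
over a Noether normalization. In Section 3 we show that for a generalized
Cohen--Macaulay ring these relations can be taken to be polynomials of degree
at most one (Proposition~\ref{linear}). The price is exactly $\II(R)$.

\medskip

Section 4 removes the hypothesis on local cohomology. For every local ring
containing $\mathbb Q$ we obtain
\[ \red_Q(I)\leq \s_Q(I)+\Delta_Q(R)+1, \]
where $\Delta_Q(R)$ is explicit, does not depend on $I$, and vanishes exactly
when $R$ is Cohen--Macaulay (Theorem~\ref{general}). Some dependence on $Q$ is
unavoidable here.

\medskip

Section 5 treats dimension two, the setting of \cite{GGHV}, by a refinement of
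Rossi's argument. For every two-dimensional local ring of positive depth, in
any characteristic, Theorem~\ref{dim2} gives
\[ \red_Q(I)\leq \s_Q(I)-\e_1(Q)+1. \]
For $d\geq 3$ our bounds on $\red_Q(I)$ do not cover mixed characteristic, and
they cover small positive characteristic only when $I/Q$ is cyclic.

\section{Sally modules and truncations}

\noindent
We keep the notation $R$, $I$, $Q$, $d\geq2$ throughout. The module $S_Q(I)$ is
finitely generated over $R[Qt]$ and is killed by a power of $\m$. We define
$\s_Q(I)$ by
\[ \lambda(I^{n+1}/Q^nI)=\s_Q(I)\binom{n+d-1}{d-1}+O(n^{d-2}), \]
so that $\s_Q(I)=0$ if $\dim S_Q(I)<d$. This number does not increase when $R$
is replaced by a $d$-dimensional quotient. The following formula is known
(\cite{Corso}; see the proof of \cite[Proposition 4.8]{GGHV}).

\begin{Proposition}\label{formula}
Let $\overline G=\bigoplus_{n\geq0}Q^n/Q^nI$. Then
\[ \s_Q(I)=\e_1(I)-\e_1(Q)-\e_0(I)+\e_0(\overline G). \]
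\end{Proposition}

\begin{proof}
Compare the terms of degree $d-1$ in
\[ \lambda(I^{n+1}/Q^nI)=\lambda(R/Q^n)+\lambda(Q^n/Q^nI)-\lambda(R/I^{n+1}), \]
using $\e_0(Q)=\e_0(I)$.
\end{proof}

\subsubsection*{Truncation}
From here to the end of Section 4, $R$ contains a field. Our conclusions
descend from the completion, so in the proofs we take $R$ complete and fix a
coefficient field $k\subset R$. Set
\[ P=k[x_1,\ldots,x_d]\ \subset\ A=k[[x_1,\ldots,x_d]]\ \subset\ R,
\qquad \n=(x_1,\ldots,x_d)A. \]
Then $R$ is a finitely generated $A$-module of rank $\e_0(I)$, we have
$\n R=Q$, and lengths over $R$ are dimensions over $k$. We write $P_n$ for the
forms of degree $n$, and $P_{\leq n}$, $P_{<n}$ for the evident sums. Letting
$x_j$ act as $x_jt$ makes $S_Q(I)$ a finitely generated graded $P$-module of
rank $\s_Q(I)$.

Let $F=\bigoplus Ae_i$ be a free module of finite rank whose basis elements
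carry integer weights $w_i\leq1$. For $n\geq0$ put
\[ \Sigma_n=\bigoplus_i P_{\leq n-w_i}\,e_i,\qquad
\Gamma_n=\bigoplus_i \n^{\,n+1-w_i}e_i=\n^n\Gamma_0. \]
Then $F=\Sigma_n\oplus\Gamma_n$ over $k$. Let $\pr_n:F\to\Sigma_n$ be the
projection. Since $x_j\Sigma_n\subset\Sigma_{n+1}$ and
$x_j\Gamma_n\subset\Gamma_{n+1}$, we have
\begin{equation}\label{commute}
\pr_{n+1}(x_jf)=x_j\pr_n(f).
\end{equation}

\begin{Theorem}\label{truncation}
Let $\pi:F\to M$ be a surjection onto a torsion-free $A$-module, with kernel
$Z$, and let $a$ be an endomorphism of $M$. Let $\F_n$, $n\geq1$, be submodules
of $M$ with $\n\F_n+a\F_n\subset\F_{n+1}$. Put
$T_n=\pi(\Sigma_n)\cap\F_{n+1}$, and regard $T=\bigoplus_{n\geq0}T_n$ as a
graded $P$-module. Suppose that
\begin{enumerate}
\item[{\rm (a)}] $\pi(\Gamma_0)\subset\F_1$;
\item[{\rm (b)}] $a$ lifts to an endomorphism $\widetilde a$ of $F$ with
$\widetilde a(Z\cap\Sigma_n)\subset\Sigma_{n+1}$ for all $n$;
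\item[{\rm (c)}] $T$ is finitely generated over $P$, of rank $\tau$.
\end{enumerate}
Then $a^\tau\F_2\subset\n\F_{\tau+1}$.
\end{Theorem}

\begin{proof}
By (a), $\pi(\Gamma_n)\subset\n^n\F_1\subset\F_{n+1}$, and therefore
\begin{equation}\label{split}
\F_{n+1}=T_n+\pi(\Gamma_n).
\end{equation}
For $v=\pi(f)\in T_n$ with $f\in\Sigma_n$, define
\[ \delta(v)=\pi\pr_{n+1}(\widetilde af). \]
If $f\in Z\cap\Sigma_n$, then $\widetilde af\in Z\cap\Sigma_{n+1}$ by (b), so
$\delta$ is well defined. Moreover
\begin{equation}\label{error}
av-\delta(v)\in\pi(\Gamma_{n+1})\subset\n\F_{n+1},
\end{equation}
so $\delta(v)\in T_{n+1}$. By \eqref{commute}, $\delta$ is a $P$-linear
endomorphism of $T$ of degree one.

The $P$-module $T$ is torsion-free because $M$ is. Let
$X^\tau+c_1X^{\tau-1}+\cdots+c_\tau$ be the characteristic polynomial of
$\delta$ over the fraction field of $P$. By (c), $\delta$ is integral over the
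normal domain $P$, so $c_i\in P$. Computing in a basis of homogeneous elements
shows that $c_i\in P_i$.

Let $v\in T_1$. The Cayley--Hamilton theorem gives
\[ \delta^\tau(v)=-\sum_{i=1}^{\tau} c_i\,\delta^{\tau-i}(v)
\in\sum_{i=1}^{\tau}\n^i\F_{\tau-i+2}\subset\n\F_{\tau+1}. \]
Induction on $j$ and \eqref{error} give $a^jv-\delta^j(v)\in\n\F_{j+1}$. Hence
$a^\tau T_1\subset\n\F_{\tau+1}$. Since $\F_2=T_1+\n\F_1$ by \eqref{split}, the
assertion follows.
\end{proof}

We pass from single elements to ideals by polarization, as Vasconcelos did for
graded algebras in \cite{V96}.

\begin{Proposition}\label{polar}
Suppose that $a^NI^2\subset QI^{N+1}$ for all $a\in I$. If $N!$ is a unit of
$R$, or if $I/Q$ is cyclic, then $\red_Q(I)\leq N+1$.
\end{Proposition}

\begin{proof}
In the first case $I^N$ is generated by $N$-th powers, since for $N\geq1$
\[ N!\,a_1\cdots a_N=\sum_{J\subset\{1,\ldots,N\}}(-1)^{N-|J|}
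\Big(\sum_{j\in J}a_j\Big)^N. \]
In the second case $I=(Q,a)$, and $I^{N+2}=QI^{N+1}+(a^{N+2})$.
\end{proof}

\begin{Remark}\label{CM}
If $R$ is Cohen--Macaulay, take $F=M=R$ and $\F_n=I^n$. Lift a basis of $I/Q$
to elements of weight $1$, and complete it to an $A$-basis of $R$ by elements
of weight $0$. Then $\Gamma_0=I$ and $T\simeq S_Q(I)$, so $\tau=\s_Q(I)$.
For other rings $Z\neq0$. Truncating an element of $Z$ need not give an
element of $Z$, and both (b) and (c) are then in doubt.
\end{Remark}

\section{Generalized Cohen--Macaulay rings}

\noindent
A maximal Buchsbaum module over $A$ is a direct sum of syzygies of $k$
(\cite{Goto}), and so has a presentation by linear forms. A generalized
Cohen--Macaulay module need not be graded at all. We show that it still has a
presentation of degree one, if constant terms and free summands are allowed.
The proof combines Horrocks' description of vector bundles on the punctured
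spectrum (\cite{Horrocks}) with the homotopy transfer that underlies Koszul
duality (compare \cite[Section 3]{EFS}).

\subsubsection*{Linear presentations}
Tensor products are over $k$. A map $A\otimes V'\to A\otimes V$ is
{\em constant} if it is induced by a $k$-linear map $V'\to V$. Let $\Lambda$ be
the exterior algebra of $k^d$, and let $\iota_1,\ldots,\iota_d$ be the
contractions with the dual basis. The Koszul differential on $A\otimes\Lambda$
is $\sum x_j\otimes\iota_j$. We write $(-)^*=\Hom_A(-,A)$.

\begin{Proposition}\label{linear}
Let $M$ be a finitely generated $A$-module of dimension $d$ and positive depth,
with $h_i=\lambda(\HH^i_\n(M))$ finite for $0<i<d$. There are a free module $M'$
of finite rank, finite-dimensional spaces $V'$ and $V$, and an exact sequence
\[ A\otimes V'\stackrel{\partial}{\lar}A\otimes V\stackrel{\pi}{\lar}
M\oplus M'\lar0 \]
with the following properties, where $Z=\ker\pi$ and
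$Z_n=\partial(P_{<n}\otimes V')$.
\begin{enumerate}
\item[{\rm (1)}] $\partial=\kappa+\partial_0$, where $\partial_0$ is constant
and $\kappa$ is the direct sum of a map $0\to A^f$ and, for each $0<i<d$, of
$h_i$ copies of the Koszul differential
$A\otimes\Lambda^{i+1}\to A\otimes\Lambda^i$. The maps $\partial$ and $\kappa$
have the same rank.
\item[{\rm (2)}] Taking components of degree $n$ gives an isomorphism of graded
$P$-modules $\bigoplus_n Z_n/Z_{n-1}\simeq\kappa(P\otimes V')$.
\item[{\rm (3)}] For every endomorphism $a$ of $M$, the endomorphism $a\oplus0$
of $M\oplus M'$ has a lift to $A\otimes V$ that agrees on $Z$ with a constant
map.
\end{enumerate}
\end{Proposition}

\begin{proof}
{\em Step 1.} By local duality $M$ is free on the punctured spectrum of $A$.
Having positive depth, it is torsion-free. Splice a finite free resolution of
$M$ with the dual of a minimal free resolution of $M^*$, along
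$M\hookrightarrow M^{**}$. This gives a bounded complex $G$ of finite free
modules with $\coker(G_1\to G_0)=M$ and $\HH_j(G)=0$ for $j\geq0$. It is exact
on the punctured spectrum, so its homology $H$ has finite length. Since
$\depth M^*\geq2$, we have $G_{-i}=0$ for $i\geq d$.

The subcomplex $G_{<0}$ has local hypercohomology only in degrees at least
$d+1$, and $G/G_{<0}$ resolves $M$. Hence $H_{-i}\simeq\HH^i_\n(M)$ for
$0<i<d$. Every endomorphism $a$ of $M$ extends to a chain endomorphism of $G$,
which we also call $a$.

\medskip

{\em Step 2.} Consider $K=A\otimes\Lambda\otimes G$, with $A$ acting on the
first factor. Give it the differential $\partial_G+\kappa-\xi$, where
\[ \kappa=\sum x_j\otimes\iota_j\otimes1,\qquad
\xi=\sum 1\otimes\iota_j\otimes x_j, \]
and $\partial_G$ carries the sign $(-1)^i$ on $\Lambda^i$. Let $\mu:K\to G$ be
multiplication on $A\otimes\Lambda^0\otimes G$ and zero on the other summands.
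This is a chain map commuting with $a$.

The construction of $K$ makes sense for any bounded complex of $A$-modules, is
exact, and preserves quasi-isomorphisms. For the module $k$ it is the Koszul
resolution. By d\'evissage on the finite length homology, $\mu$ is a
quasi-isomorphism. Since $K$ and $G$ are bounded complexes of free modules,
$\mu$ is a homotopy equivalence.

Choose $k$-linear chain maps $\mathsf i:H\to G$ and $\mathsf p:G\to H$, and a
$k$-linear homotopy $\mathsf h$ on $G$, such that
\[ \mathsf{pi}=1,\qquad
\mathsf{ip}=1+\partial_G\mathsf h+\mathsf h\partial_G,\qquad
\mathsf{hi}=0,\quad\mathsf{ph}=0,\quad\mathsf h^2=0. \]
Extend them to $K$ and $L=A\otimes\Lambda\otimes H$, giving $\mathsf h$ the
same sign as $\partial_G$. The perturbation $\epsilon=\kappa-\xi$ lowers the
exterior degree, so the sums
\[ \partial=\sum_{n\geq0}\mathsf p\epsilon(\mathsf h\epsilon)^n\mathsf i,\qquad
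\mathsf i'=\sum_{n\geq0}(\mathsf h\epsilon)^n\mathsf i,\qquad
\mathsf p'=\sum_{n\geq0}\mathsf p(\epsilon\mathsf h)^n \]
are finite. The homological perturbation lemma (see \cite{Crainic}) states that
$\partial$ is a differential on $L$, and that $\mathsf i'$ and $\mathsf p'$ are
mutually inverse homotopy equivalences between $(L,\partial)$ and $K$.

Now $\kappa$ commutes with $\mathsf i$ and $\mathsf p$ and anticommutes with
$\mathsf h$. Therefore
\[ \mathsf h\kappa\mathsf i=0,\qquad \mathsf p\kappa\mathsf h=0,\qquad
\mathsf h\kappa\mathsf h=0. \]
The only term involving $\kappa$ that survives in the three sums is
$\mathsf p\kappa\mathsf i=\kappa$. It follows that $\mathsf i'$, $\mathsf p'$
and $\partial_0=\partial-\kappa$ are constant. So
$\alpha=\mathsf p'(1\otimes1\otimes a)\mathsf i'$ is a constant chain
endomorphism of $L$. Under the homotopy equivalence
$\phi=\mu\mathsf i':L\to G$ it corresponds to $a$, up to homotopy.

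\medskip

{\em Step 3.} A bounded complex of finite free $A$-modules is the direct sum of
a minimal complex and a contractible one, and a homotopy equivalence of minimal
complexes is an isomorphism. So there are contractible complexes $C$, $C'$ of
finite free modules and an isomorphism $L\oplus C\simeq G\oplus C'$ homotopic
to $\phi\oplus0$. These choices do not involve $a$. Taking cokernels of the
differentials from degree $1$ to degree $0$, we get
\[ \coker(L_1\to L_0)\oplus A^f\simeq M\oplus M' \]
with $M'$ free. Set $A\otimes V'=L_1$ and $A\otimes V=L_0\oplus A^f$. Since
$L_j=\bigoplus_iA\otimes\Lambda^{i+j}\otimes H_{-i}$, the differential has the
form stated in (1). Both $(L,\partial)$ and $(L,\kappa)$ are exact over the
fraction field of $A$, so corresponding maps have equal ranks.

For (2), the map is well defined and surjective. For injectivity, let
$w\in P_{n-1}\otimes V'$ with $\kappa w=0$. By exactness of the Koszul complex,
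$w=\kappa w'$ for some $w'\in L_2$ with coefficients in $P_{n-2}$. Then
\[ \partial w=\partial(w-\partial w')=-\partial(\partial_0w')\in Z_{n-1}. \]

For (3), the chain maps $a\oplus0$ and $\alpha\oplus0$ are homotopic. So the
difference of the maps they induce on $M\oplus M'$ factors through the free
module in degree $-1$. That difference therefore equals $\pi\theta$ for some
$\theta:M\oplus M'\to A\otimes V$. The map $(\alpha\oplus0)+\theta\pi$ is the
required lift.
\end{proof}

\subsubsection*{The Rossi index of generalized Cohen--Macaulay rings}
Let $\varepsilon$ be the least integer $n\geq0$ with $I^n\HH^0_\m(R)=0$. Then
$\varepsilon\leq\lambda(\HH^0_\m(R))$, and $\varepsilon\leq1$ if $R$ is
Buchsbaum.

\begin{Theorem}\label{main}
Let $R$ be a generalized Cohen--Macaulay local ring containing a field, and let
$N$ be either of the integers
\[ \s_Q(I)+\II(R),\qquad
\e_1(I)-\e_0(I)+\lambda(R/I)+\TT(R)+\varepsilon. \]
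Then $a^NI^2\subset QI^{N+1}$ for every $a\in I$. If the characteristic is zero
or greater than $N$, or if $I/Q$ is cyclic, then
\[ \red_Q(I)\leq N+1. \]
\end{Theorem}

\begin{proof}
By Proposition~\ref{polar} it suffices to prove the first assertion. Passing
to $R/\HH^0_\m(R)$ preserves $\e_0(I)$, $\e_1(I)$ and $\TT(R)$. It lowers
$\II(R)$ by $\lambda(\HH^0_\m(R))$, and increases neither $\s_Q(I)$ nor
$\lambda(R/I)$. An inclusion $a^\tau I^2\subset QI^{\tau+1}+\HH^0_\m(R)$ gives
$a^{\tau+\varepsilon}I^2\subset QI^{\tau+\varepsilon+1}$. So we may assume that
$\depth R>0$.

Apply Proposition~\ref{linear} to the $A$-module $R$. Put $M=R\oplus M'$ and
$F=A\otimes V$, and let $a$ act on $M'$ as zero. Set
\[ \F_n=I^n\oplus\n^nM',\qquad\text{so that}\qquad
\F_{n+1}/\n^n\F_1=I^{n+1}/Q^nI. \]
Since $\n M\subset\F_1$, we have $\pi^{-1}(\F_1)=V_1\oplus\n F$ for a subspace
$V_1\subset V$. Choose a complement $V_0$. Give weight $1$ to a basis of $V_1$
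and weight $0$ to a basis of $V_0$. Then
\[ \Gamma_0=\pi^{-1}(\F_1),\qquad
\Sigma_n=(P_{<n}\otimes V)\oplus(P_n\otimes V_0). \]
Condition (a) of Theorem~\ref{truncation} holds. So does (b), by
Proposition~\ref{linear}(3), because a constant map sends $\Sigma_n$ into
$P_{\leq n}\otimes V\subset\Sigma_{n+1}$. It remains to show that $T$ is
finitely generated and that its rank $\tau$ is at most $N$.
Theorem~\ref{truncation}, followed by projection onto $R$, then gives
$a^\tau I^2\subset QI^{\tau+1}$.

\medskip

By \eqref{split}, the natural map $T_n\to I^{n+1}/Q^nI$ is surjective. Its
kernel is
\[ \pi(\Sigma_n)\cap\pi(\Gamma_n)=\pi\pr_n(Z). \]
We have $Z=Z_n+\n^nZ$. The map $\pi\pr_n$ kills $\n^nZ$, which lies in
$\Gamma_n$ because $Z\subset\Gamma_0$. It also kills $Z_{n-1}$, which lies in
$Z\cap\Sigma_n$. By \eqref{commute} and Proposition~\ref{linear}(2), we obtain
an exact sequence of graded $P$-modules
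\[ \kappa(P\otimes V')\lar T\lar S_Q(I)\lar0. \]
Thus $T$ is finitely generated. The Koszul differential from $\Lambda^{i+1}$ to
$\Lambda^i$ has rank $\binom{d-1}{i}$, so
\[ \tau\leq\s_Q(I)+\sum_{i=1}^{d-1}\binom{d-1}{i}h_i=\s_Q(I)+\II(R). \]

\medskip

For the second bound we count dimensions. Let $e=\rank M=\e_0(I)+\rank M'$, and
let $E=\coker(\kappa:P\otimes V'\to P\otimes V)$. By
Proposition~\ref{linear}(1), $E$ has rank $e$ and Hilbert series
$q(z)/(1-z)^d$, where
\[ q(z)=f+\sum_{i=1}^{d-1}h_i\sum_{j\geq0}(-1)^j\binom{d}{i+j}z^j. \]
Since $\sum_{j}(-1)^jj\binom{d}{i+j}=-\binom{d-2}{i-1}$, we have
$q'(1)=-\TT(R)$. By Proposition~\ref{linear}(2),
\[ \dim_k(P_{<n}\otimes V)/Z_{n-1}=\sum_{j<n}\dim_kE_j
=e\binom{n+d-1}{d}+\TT(R)\binom{n+d-1}{d-1}+O(n^{d-2}). \]
The dimension of $\pi(\Sigma_n)$ exceeds this number by at most
$\dim_kV_0\cdot\binom{n+d-1}{d-1}$, and
$\dim_kV_0=\lambda(M/\F_1)=\lambda(R/I)+\rank M'$. Also
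\[ \lambda(M/\F_{n+1})=e\binom{n+d}{d}-\e_1(I)\binom{n+d-1}{d-1}+O(n^{d-2}). \]
Since $M=\pi(\Sigma_n)+\F_{n+1}$, we have
$\dim_kT_n=\dim_k\pi(\Sigma_n)-\lambda(M/\F_{n+1})$. Comparing coefficients,
\[ \tau\leq -e+\TT(R)+\dim_kV_0+\e_1(I)
=\e_1(I)-\e_0(I)+\lambda(R/I)+\TT(R). \qedhere \]
\end{proof}

\begin{Corollary}\label{Buchsbaum}
Let $R$ be a Buchsbaum local ring containing $\mathbb Q$. If $\depth R>0$, then
\[ \red_Q(I)\leq \e_1(I)-\e_1(Q)-\e_0(I)+\lambda(R/I)+1. \]
If $\depth R=0$, the same holds with $2$ in place of the final $1$.
\end{Corollary}

\begin{proof}
In a Buchsbaum ring $\TT(R)=-\e_1(Q)$
(\cite[Chapter 1, Proposition 2.7]{SV}) and $\varepsilon\leq1$.
\end{proof}

\begin{Example}\label{sharp}
Fix $d\geq2$, $h\geq0$ and $m\geq2$, and let $k$ be an infinite field. Let
\[ C=k[u^m,u^{m-1}v,\ldots,v^m,x_2,\ldots,x_{d-1}], \]
with all the listed generators in degree one. Put $x_1=u^m$ and $x_d=v^m$. Then
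$C$ is free over $P$, with one basis element in degree $0$ and $m-1$ in
degree $1$. Let $B=P^h\times C$, with $P$ embedded diagonally, and let
$e_1,\ldots,e_h$ be the idempotents of the factors $P$.

Let $R$ be the localization of $k\oplus B_{\geq1}$ at its irrelevant ideal. Its
only nonzero local cohomology below degree $d$ is
$\HH^1_\m(R)\simeq B_0/k\simeq k^h$. So $R$ is Buchsbaum of positive depth,
with $\II(R)=(d-1)h$ and $\TT(R)=h$.

Choose distinct nonzero $c_1,\ldots,c_h\in k$, and put
$a=(c_1x_d,\ldots,c_hx_d,uv^{m-1})$. Let $W\subset B_1$ be spanned by
$x_1,\ldots,x_d$, by $a$, and by all $x_ie_j$ with $i<d$. Take
$Q=(x_1,\ldots,x_d)$ and $I=(W)$. Since $B_{\geq2}=P_1B_{\geq1}$, we have
\[ I^{n+1}=W^{n+1}+B_{\geq n+2},\qquad Q^nI=P_nW+B_{\geq n+2}. \]
Over $P$, the module $PW$ has rank $h+2$, while $k[W]$ has the same rank $h+m$
as $B$. It follows that
\[ \s_Q(I)=m-2,\qquad \e_0(I)=h+m,\qquad \e_1(I)=m-1. \]
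Counting in degree one gives $\lambda(R/I)=h+m-1$.

Map $B$ to $k^h\times k[z]/(z^m)$ by $x_i\mapsto0$ for $i<d$, $x_d\mapsto1$,
$u\mapsto z$ and $v\mapsto1$. The image of $a$ has a minimal polynomial of
degree $h+m$. Both $W^n$ and $P_1W^n$ map onto the span of its powers of
exponent at most $n$. Hence
\[ \red_Q(I)\geq h+m-1=\e_1(I)-\e_0(I)+\lambda(R/I)+\TT(R)+1. \]
So Corollary~\ref{Buchsbaum} is sharp in every dimension. For $d=2$ the right
hand side is also $\s_Q(I)+\II(R)+1$, and here $\s_Q(I)$ and $\II(R)$ are
arbitrary. Taking $m=2$ gives $\s_Q(I)=0$ with $\red_Q(I)\geq h+1$.
\end{Example}

\section{Arbitrary local rings}

\noindent
When the local cohomology has infinite length, Proposition~\ref{linear} is not
available. Instead we embed $R$, modulo torsion, in a free $A$-module on which
a given $a\in I$ acts. The quotient will have few generators and will be killed
by an equation of small degree.

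For a finitely generated $R$-module $E$, let
\[ \adeg_Q(E)=\sum_{\p\in\Ass E}\lambda\big(\HH^0_{\p R_\p}(E_\p)\big)\,
\e_0(Q;R/\p) \]
be its arithmetic degree, where each multiplicity is taken in dimension
$\dim R/\p$. Let
\[ \beta_Q(E)=\sum_i\lambda\big(\HH_i(x_1,\ldots,x_d;E)\big), \]
which is the sum of the Betti numbers of $E$ over $A$.

Working in the completion, let $U$ be the largest ideal of $R$ of dimension
less than $d$. This is the $A$-torsion of $R$. Let $K_j=\Ext^j_A(R/U,A)$, the
Matlis dual of $\HH^{d-j}_\m(R/U)$. Set
\[ \alpha=\sum_{j=1}^{d-1}\adeg_Q(K_j),\qquad
\beta=\sum_{j=1}^{d-1}\beta_Q(K_j),\qquad
\Delta_Q(R)=\adeg_Q(U)+\alpha+\alpha^2\beta. \]
The number $\Delta_Q(R)$ depends only on $R$ and $Q$. It is zero if and only if
$R$ is Cohen--Macaulay.

\subsubsection*{Cohen--Macaulay hulls}
Call $g=X^\ell+c_1X^{\ell-1}+\cdots+c_\ell\in A[X]$ {\em admissible} if
$c_i\in\n^i$ for all $i$. Products of admissible polynomials are admissible.
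If $a\in I$ and $\ell\geq1$, then $g(a)-a^\ell\in QI^{\ell-1}$. The next
statement is a local form of an argument of \cite{V96}.

\begin{Proposition}\label{equation}
For $a\in I$ and a finitely generated $R$-module $E$, there is an admissible
$g$ of degree at most $\adeg_Q(E)$ with $g(a)E=0$.
\end{Proposition}

\begin{proof}
Let $\p\in\Ass E$ and $m=\dim R/\p$. Choose $k$-linear combinations
$y=y_1,\ldots,y_m$ of the $x_j$ that generate a reduction of $Q$ modulo $\p$.
Then $R/\p$ is a finite extension of $A'=k[[y]]$ of rank $\e_0(Q;R/\p)$. The
image of $at$ is integral over the normal domain $A'[yt]$. So the minimal
polynomial $g_\p$ of the image of $a$ over $A'$ is admissible, of degree at
most $\e_0(Q;R/\p)$.

Put $\lambda_\p=\lambda(\HH^0_{\p R_\p}(E_\p))$. It suffices to see that
$\prod\p^{\lambda_\p}$ kills $E$, for then $g=\prod g_\p^{\lambda_\p}$ works.
If not, let $\mathfrak q$ be a minimal prime of $(\prod\p^{\lambda_\p})E$. Then
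$\mathfrak q\in\Ass E$, and
$(\prod_{\p\neq\mathfrak q}\p^{\lambda_\p})E_{\mathfrak q}$ has finite length.
That length is at most $\lambda_{\mathfrak q}$, so this module is killed by
$\mathfrak q^{\lambda_{\mathfrak q}}$, a contradiction.
\end{proof}

The following is a variant of the hulls of Auslander and Buchweitz (\cite{AB})
in which the size of the quotient is controlled.

\begin{Proposition}\label{hull}
Let $M$ be an $A[X]$-module, finitely generated over $A$, and put
$K_j=\Ext^j_A(M,A)$. Suppose that for each $j\geq1$ we have $\grade K_j>j$, and
that $K_j$ is killed by an admissible $g_j$ of degree $\ell_j$, with $g_j=1$
for $j\gg0$. Let $\beta_j$ be the sum of the Betti numbers of $K_j$ over $A$.
Then $M$ is a submodule of an $A[X]$-module $F$, free of finite rank over $A$,
such that $F/M$ is killed by $\prod g_j$ and is generated over $A$ by at most
$\sum\ell_j\beta_j$ elements.
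\end{Proposition}

\begin{proof}
We use induction on the projective dimension $j$ of $M$ over $A$. If $j=0$,
take $F=M$. Let $j\geq1$. The ring $D=A[X]/(g_j)$ is local and is free of rank
$\ell_j$ over $A$. Let $L$ be the minimal free resolution of $K_j$ over $D$.
Over $\overline D=D/\n D=k[X]/(X^{\ell_j})$, the Betti numbers of $k$ are at
most one. So the spectral sequence
\[ \Tor^{\overline D}_p(\Tor^A_q(K_j,k),k)\Longrightarrow\Tor^D_{p+q}(K_j,k) \]
shows that each $L_n$ has $D$-rank at most $\beta_j$.

The complex $L$ is also an $A$-free resolution of $K_j$. Since $\grade K_j>j$,
its $A$-dual gives an exact sequence of $D$-modules
\[ 0\lar L_0^*\lar\cdots\lar L_j^*\lar L_{j+1}^*\lar C\lar0. \]
Thus $C$ is killed by $g_j$ and has at most $\ell_j\beta_j$ generators over
$A$. Moreover $\Ext^{j+1}_A(C,A)=K_j$, and $\Ext^n_A(C,A)=0$ for all other
$n\geq1$. Let $\Omega=\coker(L_{j-1}^*\to L_j^*)\subset L_{j+1}^*$.

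Let $0\to G_j\to\cdots\to G_0$ be a free $A$-resolution of $M$, and lift the
action of $X$ to a chain endomorphism of $G$. The complex
$G_0^*\to\cdots\to G_j^*$ has last cokernel $K_j$. So the identity of $K_j$
lifts to a chain map $\phi$ with components $G_{j-n}^*\to L_n$. Its dual
induces an $A$-linear map $\psi:\Omega\to M$.

The chain maps $\phi X$ and $X\phi$ lift the same endomorphism of $K_j$, and
hence are homotopic. Dualizing the component $G_0^*\to L_{j+1}$ of a homotopy,
we find an $A$-linear map $\eta:L_{j+1}^*\to M$ whose restriction to $\Omega$
is $X\psi-\psi X$. Form the pushout
\[ M_1=(M\oplus L_{j+1}^*)/\{(\psi w,-w):w\in\Omega\}, \]
and define $X(v,l)=(Xv+\eta l,Xl)$. This is well defined, since it sends
$(\psi w,-w)$ to $(\psi Xw,-Xw)$. We obtain an exact sequence of $A[X]$-modules
\[ 0\lar M\lar M_1\lar C\lar0. \]
The connecting map $\Ext^j_A(M,A)\to\Ext^{j+1}_A(C,A)$ is induced by $\phi$, so
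it is an isomorphism. Hence $\Ext^n_A(M_1,A)$ vanishes for $n\geq j$, and is
isomorphic to $K_n$ over $A[X]$ for $1\leq n<j$. Apply the induction hypothesis
to $M_1$.
\end{proof}

\subsubsection*{The general bound}

\begin{Theorem}\label{general}
Let $R$ be a Noetherian local ring containing a field, and put
$N=\s_Q(I)+\Delta_Q(R)$. Then $a^NI^2\subset QI^{N+1}$ for every $a\in I$. If
the characteristic is zero or greater than $N$, or if $I/Q$ is cyclic, then
\[ \red_Q(I)\leq\s_Q(I)+\Delta_Q(R)+1. \]
\end{Theorem}

\begin{proof}
Fix $a\in I$, and put $\overline R=R/U$ and $J=I\overline R$. Let $X$ act on
$\overline R$ as $a$. Since $\overline R$ is torsion-free over $A$, we have
$\grade K_j>j$ for $j\geq1$. Propositions~\ref{equation} and~\ref{hull} give a
free $A$-module $F\supset\overline R$ to which $a$ extends, and an admissible
$g$ of degree $\ell\leq\alpha$ with $g(a)F\subset\overline R$. The minimal
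number $\nu$ of generators of $F/\overline R$ is at most $\alpha\beta$. Define
\[ \F_n=J^n+\sum_{j=0}^{\ell-1}\n^{\,n+\ell-j}a^jF. \]
Since $a^\ell F\subset\overline R+\sum_{j<\ell}\n^{\ell-j}a^jF$, we have
$\n\F_n+a\F_n\subset\F_{n+1}$. Also
\begin{equation}\label{back}
J^n\subset\F_n\subset J^n+\n^nF,\qquad g(a)\F_n\subset J^{n+\ell}.
\end{equation}

Choose a basis of $F$ in three stages. First take elements of $J$, of
weight $1$, giving a basis of $(J+\n F)/\n F$. Add elements of $\overline R$,
of weight $0$, to get a basis of $(\overline R+\n F)/\n F$. Finally add $\nu$
elements of weight $-\ell$. (If $\ell=0$, then $\nu=0$.) Then
$\Gamma_0\subset\F_1$. We apply Theorem~\ref{truncation} with $\pi$ the
identity, so that (b) is vacuous and $T_n\simeq\F_{n+1}/\Gamma_n$.

Put $\Gamma_n'=\Gamma_n+\n^{n+1}F$. By \eqref{back},
\[ T\subset\bigoplus_n(J^{n+1}+\Gamma_n')/\Gamma_n. \]
The submodule $\bigoplus\Gamma_n'/\Gamma_n$ of the right hand side is a sum of
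$\nu$ copies of $\bigoplus_n\n^{n+1}/\n^{n+1+\ell}$. It is finitely generated
over $P$, of rank $\ell\nu$. The corresponding quotient is an image of
$S_Q(I)$, because $Q^nJ\subset\Gamma_n'$. So $T$ is finitely generated, of rank
\[ \tau\leq\s_Q(I)+\ell\nu\leq\s_Q(I)+\alpha^2\beta. \]
Hence $a^\tau J^2\subset\n\F_{\tau+1}$. Multiplying by $g(a)$ and using
\eqref{back}, we get
\[ g(a)a^\tau I^2\subset QI^{\tau+\ell+1}+U. \]
By Proposition~\ref{equation}, $U$ is killed by $g'(a)$ for an admissible $g'$
of degree $\ell'\leq\adeg_Q(U)$. Multiplying by $g'(a)$, and using that $gg'$
is admissible, we find
\[ a^{\tau+\ell+\ell'}I^2\subset QI^{\tau+\ell+\ell'+1}. \]
Since $\tau+\ell+\ell'\leq N$, the first assertion follows. The second follows
from Proposition~\ref{polar}.
\end{proof}

Unlike $\II(R)$, the deficiency in Theorem~\ref{general} depends on $Q$. This
cannot be avoided.

\begin{Example}
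Let $d\geq3$ and $R=k[[u_1,\ldots,u_d,y_1,y_2]]/(u_iy_j:\text{all }i,j)$. For
$m\geq2$ put
\[ Q=(u_1+y_1^m,\ u_2+y_2^m,\ u_3,\ldots,u_d),\qquad a=y_1^{m-1}y_2,\qquad
I=(Q,a). \]
Then $a^{m+1}=a(u_1+y_1^m)^{m-1}(u_2+y_2^m)$, so $Q$ is a reduction of $I$.
Every homogeneous element of $S_Q(I)$ is represented by a multiple of $a$, and
$u_3a=0$. Hence $\dim S_Q(I)<d$ and $\s_Q(I)=0$. Comparing exponents of $y_2$
in $k[[y_1,y_2]]$ shows that $a^{m-1}\notin QI^{m-2}$. So $\red_Q(I)\geq m-1$
is unbounded in this one ring.
\end{Example}

\section{Rings of dimension two}

\noindent
We no longer assume that $R$ contains a field. The proof below follows Rossi's
determinant argument (\cite{Rossi}), in the form given by Kinoshita, Nishida,
Sakata and Shinya (\cite{KNSS}). The one change is that generators are counted
over the extended Rees algebra $R[Qt,t^{-1}]$. As a result, the torsion of a
hyperplane section is counted once, and not in every degree in which it
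appears.

\begin{Theorem}\label{dim2}
Let $R$ be any two-dimensional Noetherian local ring with infinite residue
field, and let $\varepsilon$ be the least $n\geq0$ with $I^n\HH^0_\m(R)=0$. Then
\[ \red_Q(I)\leq\s_Q(I)-\e_1(Q)+\varepsilon+1. \]
\end{Theorem}

\begin{proof}
Passing to $R/\HH^0_\m(R)$ preserves $\e_1(Q)$, does not increase $\s_Q(I)$,
and lowers $\red_Q(I)$ by at most $\varepsilon$. So we assume $\depth R>0$.

Write $Q=(x,y)$ with $x$ general, so that its initial forms are filter-regular
on $\gr_I(R)$, $\gr_Q(R)$ and $\overline G=\bigoplus Q^n/Q^nI$. Then $x$ is a
nonzerodivisor, and passing to $R/(x)$ preserves $\e_0$ and $\e_1$ of both $I$
and $Q$. Let $\F_n=\bigcup_j(I^{n+j}:I^j)$ be the Ratliff--Rush filtration. It
satisfies $I\F_n\subset\F_{n+1}$ and $\F_{n+1}:x=\F_n$ for all $n$, and
$\F_n=I^n$ for $n\gg0$ (see \cite[Chapter 3]{RV}). For $n\geq1$ put
\[ b_n=\lambda\big(\F_n/(Q\F_{n-1}+\F_{n+1})\big),\qquad
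v_n=\lambda\big(\F_n/(Q\F_{n-1}+\F_{n+1}+I^n)\big), \]
and let $v=\sum v_n$. We claim that
\begin{equation}\label{count}
\red_Q(I)\leq1+v_1+\sum_{n\geq2}b_n.
\end{equation}

The graded $R[It,t^{-1}]$-module $E=\bigoplus_{n\geq1}\F_n/I^n$ has finitely
many nonzero components, so the ideal $(Qt,t^{-1})$ acts nilpotently on it.
Hence $E$ is generated over $R[Qt,t^{-1}]$ by homogeneous elements
$w_1,\ldots,w_v$. Given $a_1,\ldots,a_v\in I$, write
$a_it\,w_i=\sum_jc_{ij}w_j$, with $c_{ij}\in R[Qt,t^{-1}]$ homogeneous of
degree $1+\deg w_i-\deg w_j$. A principal minor of $(c_{ij})$ of size $q$ has
degree $q$, so it lies in $Q^qt^q$. Therefore
\[ \det\big(\mathrm{diag}(a_it)-(c_{ij})\big)=(a_1\cdots a_v-\sigma)t^v,
\qquad\sigma\in QI^{v-1}, \]
where $\sigma=0$ if $v=0$. This determinant kills $E$, that is,
$(a_1\cdots a_v-\sigma)\F_n\subset I^{n+v}$ for all $n$.

Let $m\geq1$ be least such that $I^{m+1}\subset Q\F_m+\F_{m+2}$. Multiplying
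this inclusion by $a_1\cdots a_v-\sigma$, for all choices of the $a_i$, gives
\[ I^{v+m+1}\subset QI^{v+m}+I^{v+m+2}. \]
By Nakayama's lemma $\red_Q(I)\leq v+m$. By the choice of $m$ we have $v_n<b_n$
for $2\leq n\leq m$. This proves \eqref{count}.

\medskip

Let $H=\HH^0_\m(R/(x))$, and let $R'=(R/(x))/H$, a one-dimensional
Cohen--Macaulay ring. Comparing Hilbert polynomials, and using $\e_1(QR')=0$,
we get
\[ \lambda(H)=-\e_1(Q),\qquad \e_1(IR')=\e_1(I)-\e_1(Q). \]
Let $\F_n'=\F_nR'$, and let $H_n$ be the intersection of $H$ with the image of
$\F_n$ in $R/(x)$. Since $\F_n\cap(x)=x\F_{n-1}$, we have
\[ b_n\leq\lambda(\F_n'/y\F_{n-1}')+\lambda(H_n/H_{n+1}),\qquad
v_1\leq\lambda(\F_1'/IR')+\lambda(H_1/H_2). \]
Also $\lambda(\F_n'/y\F_{n-1}')=\e_0(I)-\lambda(\F_{n-1}'/\F_n')$, and these
numbers sum to $\e_1(IR')$ over $n\geq1$. Thus
\begin{align*}
v_1+\sum_{n\geq2}b_n&\leq\e_1(IR')-\lambda(IR'/yR')+\lambda(H)\\
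&=\big(\e_1(I)-\e_1(Q)-\e_0(I)+\lambda(R'/IR')\big)-\e_1(Q).
\end{align*}
Finally, $R'/IR'\simeq y^nR'/y^nIR'$ is a quotient of
$\overline G_n/x\overline G_{n-1}$, which has length $\e_0(\overline G)$ for
$n\gg0$. By Proposition~\ref{formula}, the expression in parentheses is at most
$\s_Q(I)$.
\end{proof}

\begin{Corollary}
If $R$ is a two-dimensional generalized Cohen--Macaulay local ring with
infinite residue field, of any characteristic, then
\[ \red_Q(I)\leq\s_Q(I)+\II(R)+1. \]
Equality occurs for every pair of values of $\s_Q(I)$ and $\II(R)$.
\end{Corollary}

\begin{proof}
We may assume $\depth R>0$, since $\varepsilon\leq\lambda(\HH^0_\m(R))$. In the
notation of the last proof, $H\simeq(0:_{\HH^1_\m(R)}x)$, so
$-\e_1(Q)\leq\lambda(\HH^1_\m(R))=\II(R)$. Example~\ref{sharp} gives the cases
of equality.
\end{proof}

\begin{Remark}
Two questions are left open. We do not know whether Theorem~\ref{main} holds
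for $d\geq3$ without the restrictions on the characteristic. Also, the constant
$\Delta_Q(R)$ is far from optimal for generalized Cohen--Macaulay rings.
Theorems~\ref{main} and~\ref{dim2} suggest that it can be replaced by
$\mathrm{hdeg}_Q(R)-\e_0(Q)$, where $\mathrm{hdeg}$ is the homological degree.
This difference equals $\II(R)$ when $R$ is generalized Cohen--Macaulay.
\end{Remark}

\end{document}
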